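\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\lk}{\rightsquigarrow}

\begin{document}

\title{A dense G-delta set of totally insecure Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold is totally insecure if there is no pair of points $(x,y)$ for which a finite set, disjoint from $\{x,y\}$, meets all geodesics from $x$ to $y$. We prove that on any closed manifold of dimension at least two, the totally insecure metrics contain a dense $G_\delta$ set in the $C^\infty$ topology. For a metric in this set, every pair of points is joined by infinitely many geodesics of which no three have an interior point in common. In dimension at least three their interiors can be taken pairwise disjoint.
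\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected $C^\infty$ manifold of dimension $n\ge2$, and $\mathbb G$ is the space of $C^\infty$ Riemannian metrics on $M$. Unless we say otherwise, $\mathbb G$ has the $C^\infty$ topology and geodesics have unit speed. A \emph{chord} from $x$ to $y$ is a geodesic $\gamma:[0,\ell]\to M$ with $\ell>0$, $\gamma(0)=x$ and $\gamma(\ell)=y$. The case $x=y$ is allowed. The \emph{interior} of $\gamma$ is $\gamma((0,\ell))$, and $\gamma$ is \emph{nondegenerate} if its endpoints are not conjugate along it.

A subset of $M\setminus\{x,y\}$ \emph{blocks} $(x,y)$ if it meets each chord from $x$ to $y$. If some finite set does so, the pair has the \emph{finite blocking property}. A metric is \emph{secure} when all pairs have this property, and \emph{totally insecure} when none does. K.~Burns and E.~Gutkin \cite[Section 5]{BuG} expressed the belief that most Riemannian manifolds are totally insecure. In terms of Baire category, this is the following question.

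\medskip
\noindent\textbf{Question.} \emph{Is a generic metric on $M$ totally insecure?}
\medskip

Theorem \ref{thm:main} shows that the answer is yes for every $M$. We put
\[
\kappa=3\ \text{ if }n=2,\qquad \kappa=2\ \text{ if }n\ge3 .
\]

\begin{thm}\label{thm:main}
Let $M$ be a closed connected $C^\infty$ manifold of dimension $n\ge2$.
\begin{enumerate}
\item There is a dense $G_\delta$ set $\mathcal G\subset\mathbb G$ with the following property. For every $g\in\mathcal G$ and every $(x,y)\in M\times M$, there are infinitely many nondegenerate chords from $x$ to $y$ whose interiors avoid $\{x,y\}$, and no $\kappa$ of which have a common interior point.
\item For each $m\in\mathbb N$ there is a $C^1$-open and $C^\infty$-dense set of metrics for which no pair $(x,y)\in M\times M$ can be blocked by $m$ points.
\end{enumerate}
\end{thm}

Intersecting the sets in (2) gives the answer to the Question.

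\begin{cor}\label{cor}
The totally insecure metrics on $M$ contain a countable intersection of $C^1$-open, $C^\infty$-dense sets. In particular they contain a dense $G_\delta$ subset of $\mathbb G$ in each of the $C^k$ topologies, $1\le k\le\infty$.
\end{cor}

M.~Gerber and W.-K.~Ku \cite{GK} proved that a pair $(x,y)$ \emph{chosen in advance} lacks the finite blocking property for a generic metric, and that for a generic metric a \emph{generic} pair lacks it. All three parts of their main theorem are contained in Corollary \ref{cor}. For $n\ge3$, and again for a pair chosen in advance, H.-B.~Rademacher \cite{R} showed that generically the chords are simple and that geometrically distinct ones have disjoint interiors. See \cite{DP} for related results on Hamiltonian flows. In Theorem \ref{thm:main} one set of metrics serves for all pairs.

Total insecurity was known for metrics with positive topological entropy and no conjugate points \cite{BuG,LS}, and for products with such a factor \cite{BuG}. V.~Bangert and Gutkin \cite{BaG} proved it for all metrics on surfaces of genus at least two, and for a $C^2$-open, $C^\infty$-dense set of metrics on the two-torus. Gerber and L.~Liu \cite{GL} constructed real analytic examples on $S^2$ and $\mathbb RP^2$. To our knowledge the Question was open for every simply connected $M$, including $S^2$. Our results concern generic metrics, and they do not decide the following conjecture from \cite{BuG,LS}.

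\begin{conjecture}
A secure metric on a closed manifold is flat.
\end{conjecture}

The main difficulty is that the infinitely many chords provided by Serre's theorem may all run along a closed geodesic, as they do on the round sphere. A single pair can be moved off all closed geodesics by a perturbation, but we must also treat the pairs that lie on them. We show that if the difficulty occurs for a dense set of metrics in some open set, then the responsible closed geodesic $c$ is hyperbolic. A parity argument, based on reversing loops, then produces geodesics that leave $c$ and return to it. These yield new chords between any two points of $c$.

Several ideas come from earlier work. Chords that follow a closed geodesic for a long time are used to prove insecurity in \cite{BaG,GL}. The merging of nearby geodesics, the removal of conjugate points by a local perturbation, and the degree argument for $C^1$-openness appear in \cite{GK}. Comparing critical levels with the mean frequencies of closed geodesics, and perturbing those frequencies, follows N.~Hingston and Rademacher \cite{HR}. We were also guided by the theorem of V.~Ginzburg and B.~G\"urel \cite{GG} that a hyperbolic orbit of certain Hamiltonian maps forces further orbits, and by the notion of interleaving from persistent homology.

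Section 2 collects the topological facts and perturbation lemmas that we need. Theorem \ref{thm:main} is proved in Section 3.

\section{Some preliminary results}

All homology has coefficients in $\mathbb F_2$. We start with three known facts about based loop spaces.

\begin{thm}\label{thm:top}
Let $X$ be a simply connected manifold.
\begin{enumerate}
\item \emph{(Serre \cite{S})} If $H_j(\Omega X)=0$ for all large $j$, then $X$ has the homology of a point.
\item \emph{(McCleary \cite{Mc})} If $X$ is closed and $\dim H_j(\Omega X)$ is bounded in $j$, then the algebra $H^*(X)$ is generated by one element.
\item \emph{(Bott--Samelson \cite{BS})} The Pontryagin algebra $H_*(\Omega S^2)$ is polynomial on one generator of degree one.
\end{enumerate}
\end{thm}

In case (2), write $H^*(X)=\mathbb F_2[u]/(u^{m+1})$ with $\deg u=d\ge2$. The Eilenberg--Moore spectral sequence starts from $\mathrm{Tor}^{H^*(X)}(\mathbb F_2,\mathbb F_2)$. This has one generator in each of the total degrees $ke$ and $ke+d-1$, where $k\ge0$ and $e=d(m+1)-2$. These degrees are distinct, because $0<d-1<e$. Together with (1), this shows that for $X$ closed of dimension at least two,
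\begin{equation}\label{eq:betti}
\sup_j\dim H_j(\Omega X)<\infty\ \Longrightarrow\ \dim H_j(\Omega X)=1\text{ for infinitely many }j .
\end{equation}

For an $H^1$ path $\gamma:[0,1]\to M$, let $\|\gamma\|_g=(\int_0^1|\gamma'|_g^2\,dt)^{1/2}$. For a space $P$ of paths, let $P^a(g)=\{\gamma\in P:\|\gamma\|_g<a\}$. Suppose $P$ is a component of the space of paths from $x$ to $y$, and that it contains finitely many chords below any given length. We use the following facts of Morse theory \cite{C,GM}. For $0\le a<b\le\infty$, the dimension of $H_j(P^b,P^a)$ is at most the sum of the dimensions of the $j$-th critical groups of the critical points with length in $[a,b)$. The critical groups of a chord of index $i$ are finite dimensional and vanish outside the degrees $i,\dots,i+n-1$. If the nullity is at most one, their total dimension is at most one.

The first lemma lets us change the endpoints at a bounded cost. Let $\Omega$ be the space of contractible $H^1$ loops at a fixed base point. For each $x\in M$ choose a smooth path $\sigma_x:[0,1]\to M$ from the base point to $x$, with speed bounded independently of $x$. Let $\Omega_{xy}$ be the component of $\sigma_x^{-1}*\sigma_y$ in the space of paths from $x$ to $y$.

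\begin{lem}\label{lem:shift}
Given a family of uniformly equivalent metrics, there is $\delta_0>0$ with the following property. For $x,y\in M$ and $T\ge10$ there are maps $p:\Omega\to\Omega_{xy}$ and $q:\Omega_{xy}\to\Omega$, and homotopies from $qp$ and $pq$ to the identity, all of which carry $\{\|\gamma\|_g<a\}$ into $\{\|\gamma\|_g<a+\delta_0\}$ for every $g$ in the family and every $a\in[T/2,2T]$. They change the integral of a given $1$-form by an amount bounded independently of $\gamma$ and $T$.
\end{lem}

\begin{proof}
Let $p(\gamma)=\sigma_x^{-1}*\gamma*\sigma_y$, where each added path is traversed in time $1/T$, and define $q$ in the same way. If $\|\gamma\|_g<a$, then
\[
\|p(\gamma)\|_g^2\le(1-2/T)^{-1}a^2+O(T)=a^2+O(T),
\]
while $(a+\delta_0)^2\ge a^2+\delta_0T$. The path $qp(\gamma)$ is $\gamma$ with two out-and-back tails. Multiplying the extent and the duration of the tails by a factor that decreases from $1$ to $0$ gives a homotopy satisfying the same estimate. The same applies to $pq$. The last assertion is clear.
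\end{proof}

We call two geodesics \emph{independent} if their complete extensions do not agree up to translation and reversal of time. A geodesic is \emph{aperiodic} if its complete extension is not periodic. Closed geodesics are understood to be prime, and are counted as distinct only if they are independent. Independent segments meet finitely many times. An aperiodic segment, or a closed geodesic, has finitely many self-intersections.

Let $SM$ be the bundle of rays in $T^*M$. Each metric $g$ identifies it with the unit tangent bundle, and so defines a geodesic flow $\varphi_g^t$ on it. The contact plane at $\gamma'(t)$ consists of the data $(J(t),J'(t))$ of normal solutions of the Jacobi equation $J''+\mathsf RJ=0$. Let $\mathcal L\to SM$ be the bundle of Lagrangian subspaces of the contact planes, and let $V_v=\{J=0\}$ be the vertical subspace at $v$.

Suppose $\psi$ vanishes to first order along a geodesic $\gamma$ and has normal Hessian $Q(t)$ there. Then $\gamma$ is also a unit speed geodesic of $e^{2\psi}g$, and $\mathsf R$ is replaced by $\mathsf R-Q$. We call this a \emph{curvature perturbation by $Q$}. Any symmetric $Q$ supported on arcs free of self-intersections can be realized. In Fermi coordinates $(t,z)$ one takes $\psi=\frac12\langle Q(t)z,z\rangle$, cut off at $|z|=r$. Note that $\sup|\psi|=O(r^2)$.

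The next lemma is an infinitesimal counterpart of Lemmas 2.4 and 2.5 of \cite{GK}.

\begin{lem}\label{lem:control}
Let $\gamma:[0,\ell]\to M$ be a $g$-geodesic. Suppose it passes through $\gamma(t_0)$ only at the time $t_0\in(0,\ell)$, and let $O$ be a neighborhood of $\gamma(t_0)$. Then there is a finite dimensional space $\Psi\subset C_c^\infty(O)$ such that the map
\[
\Psi\to\mathcal L,\qquad\psi\mapsto d\varphi^\ell_{e^{2\psi}g}(V_{\gamma'(0)})
\]
is a submersion at $0$. In particular, so is $\psi\mapsto\varphi^\ell_{e^{2\psi}g}(\gamma'(0))\in SM$.
\end{lem}

\begin{proof}
The first variation $Y$ of $\gamma$ in the direction $\psi$ vanishes near $t=0$ and satisfies
\[
(Y^\perp)''+\mathsf RY^\perp=(\nabla\psi)^\perp,\qquad\langle Y,\gamma'\rangle'=-\psi .
\]
On a short arc around $t_0$, we can prescribe $\psi$ and $(\nabla\psi)^\perp$ freely with compact support. Hence we can obtain $Y^\perp=\beta J$, where $J$ is any normal Jacobi field and $\beta$ rises from $0$ to $1$ on the arc, together with any value of $\langle Y,\gamma'\rangle(\ell)$. This gives all tangent directions to $SM$.

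A curvature perturbation fixes $\gamma'(\ell)$. Up to sign, the derivative of the Lagrangian subspace is the quadratic form $\int\langle QJ,J\rangle\,dt$ on the normal Jacobi fields with $J(0)=0$. On a subarc containing no point conjugate to $\gamma(0)$, the evaluation $J\mapsto J(t)$ is an isomorphism. So every quadratic form is obtained, which gives all directions tangent to the fiber of $\mathcal L$.
\end{proof}

A metric is \emph{bumpy} if all its closed geodesics and their iterates are nondegenerate periodic orbits. Bumpy metrics are residual \cite{A}. A bumpy metric has finitely many closed geodesics of length at most $N$, and for nearby metrics every closed geodesic of length at most $N$ is a continuation of one of these.

We now put chords in general position, simultaneously for all endpoints.

\begin{lem}\label{lem:generic}
There is a residual set $\mathcal G_0\subset\mathbb G$ of bumpy metrics for which the following hold for all $x,y\in M$.
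\begin{enumerate}
\item[(i)] An aperiodic geodesic passes through $x$ at most four times.
\item[(ii)] A family of pairwise independent aperiodic chords from $x$ to $y$ has at most $2n$ degenerate members.
\item[(iii)] Such a family does not contain $2n+1$ disjoint subfamilies, each consisting of $\kappa$ chords with a common interior point.
\item[(iv)] At most $\kappa-1$ closed geodesics pass through $x$.
\item[(v)] Every chord that runs along a closed geodesic has nullity at most one.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{configuration} $\theta$ consists of $v_1,\dots,v_k\in SM$ and, for each $i$, a fixed number of times $0=t_{i0}<t_{i1}<\cdots$. It determines $k$ geodesic segments, cut into pieces by these times. Call $(g,\theta)$ \emph{admissible} if each piece has an interior point that the whole configuration visits only once. Let $\mathrm{ev}(g,\theta)$ be the list of all $v_i\in SM$ and all $d\varphi_g^{t_{ia}}(V_{v_i})\in\mathcal L$, $a\ge1$.

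Let $(g_0,\theta_0)$ be admissible. Apply Lemma \ref{lem:control} at the chosen point of each piece. The perturbation on one piece affects neither the other segments nor the earlier pieces of the same segment. Hence there is a finite dimensional space $\Psi$ such that $(\psi,\theta)\mapsto\mathrm{ev}(e^{2\psi}g,\theta)$ is a submersion for $\psi\in\Psi$ small, $\theta$ in a compact neighborhood $\Theta$ of $\theta_0$, and $g$ in a neighborhood $\mathcal N$ of $g_0$.

Let $Z$ be a compact part of a submanifold of the target whose codimension exceeds $\dim\Theta$. The set of $g\in\mathcal N$ with $\mathrm{ev}(g,\Theta)\cap Z\ne\emptyset$ is closed in $\mathcal N$, and by Sard's theorem it has no interior. Countably many sets $\mathcal N\times\Theta$ cover the admissible pairs. So for a residual set of metrics, no admissible configuration satisfies a given condition of codimension greater than $\dim\Theta$.

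A failure of (i), (ii), (iii) or (iv) gives an admissible configuration with the following counts.
\[
\begin{array}{c|c|c|c|c}
 & k&\text{pieces per segment}&\dim\Theta&\text{codimension}\\ \hline
\text{(i)}&1&4&2n+3&4n\\
\text{(ii)}&2n+1&1&2nk&2n(k-1)+k\\
\text{(iii)}&(2n+1)\kappa&2&(2n+1)k&2n(k-1)+(2n+1)(\kappa-1)n\\
\text{(iv)}&\kappa&1&2nk&(2n-1)k+(\kappa-1)n
\end{array}
\]
The term $2n(k-1)$ expresses that the endpoints are common. In (ii) the condition is a finite union of submanifolds of at least the stated codimension. Since $(\kappa-1)n\ge\kappa+1$, the last column exceeds the preceding one in every row. This proves (i)--(iv).

For (v), fix $m$. Consider the metrics whose periodic orbits of period at most $m$ are nondegenerate and carry no chord of length at most $m$ with nullity at least two. This set is open, and we must show that it is dense. Starting from a bumpy metric, we can treat the finitely many relevant closed geodesics one at a time, because the desired property of each is open.

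Let $c$ be one of them, with length $L$ and linearized Poincar\'e map $\mathsf P$. By the theorem of Klingenberg and Takens \cite{KT}, an arbitrarily small perturbation preserving $c$ puts $\mathsf P$ in any given open, dense, conjugation invariant subset of the symplectic group. So we may assume that $\mathsf P^k$ has simple eigenvalues whenever $0<kL\le m$.

Let $K$ be the space of Jacobi fields vanishing at both ends of $c|[t_0,t_0+\ell]$, where $\ell\le m$. For nearby $(t_0,\ell)$ and small curvature perturbations $Q$ along $c$, the nullity is that of a quadratic form on $K$, obtained by reducing the index form to its kernel. The derivative of this form with respect to $Q$ is
\begin{equation}\label{eq:Q}
Q\longmapsto\Big(J\mapsto\int_{t_0}^{t_0+\ell}\langle QJ,J\rangle\,dt\Big).
\end{equation}
We claim that \eqref{eq:Q} is onto, even though $Q$ must be periodic. If not, there are linearly independent $J_a\in K$ and signs $\epsilon_a$ such that the nonzero tensor $\sum\epsilon_aJ_a\otimes J_a$ annihilates the image. Put $S(t)=\sum\epsilon_aJ_a(t)\otimes J_a(t)$ on $[t_0,t_0+\ell]$ and $S(t)=0$ elsewhere. Then $\sum_{i\in\mathbb Z}S(t+iL)=0$ for all $t$. If $\ell\notin L\mathbb Z$, the second derivative of this sum jumps at $t_0$ by $2\sum\epsilon_aJ_a'(t_0)\otimes J_a'(t_0)\ne0$, which is absurd. If $\ell=kL$, the vanishing of the jump says that
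\[
\sum\epsilon_aJ_a'(t_0)\otimes J_a'(t_0)=\sum\epsilon_aJ_a'(t_0+\ell)\otimes J_a'(t_0+\ell).
\]
Thus $\mathsf P^k$ preserves the span $F$ of the vectors $(0,J_a'(t_0))$, and a nondegenerate symmetric tensor on $F$. The spectrum of $\mathsf P^k|F$ is therefore invariant under $z\mapsto1/z$. For a symplectic map with simple eigenvalues, eigenvectors for $z$ and $1/z$ have nonzero symplectic product. This is a contradiction, since $F$ is isotropic.

The forms of nullity at least two have codimension at least three, and $(t_0,\ell)$ ranges over a set of dimension two. That set may be taken compact, since short chords are nondegenerate. By Sard's theorem, almost every small $Q$ in a suitable finite dimensional space leaves no chord along $c$ of length at most $m$ with nullity at least two.
\end{proof}

Finally we recall some index theory \cite{B,L}. Let $c$ be a closed geodesic of length $L$. For $|z|=1$, let $\Lambda(z)$ be the index of the Hermitian form $\int_0^L(|Y'|^2-\langle\mathsf RY,Y\rangle)\,dt$ on complex normal fields with $Y(t+L)=zY(t)$. This form is degenerate exactly when $z$ is an eigenvalue of the Poincar\'e map. The \emph{mean index} $\alpha$ is the average of $\Lambda$ over the circle, and $\nu=\alpha/L$ is the \emph{mean frequency}. Both depend continuously on $(g,c)$, and $\alpha$ is an integer if $c$ is hyperbolic. A chord $\gamma$ of length $\ell$ along $c$ satisfies
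\begin{equation}\label{eq:index}
|\operatorname{ind}\gamma-\nu\ell|\le\alpha+2n .
\end{equation}

The last lemma lets us detect hyperbolicity from the mean index; compare the open mapping theorem in \cite{HR}.

\begin{lem}\label{lem:hyp}
Let $\chi\ge0$ be a nonzero function supported on an arc of $c$ free of self-intersections. Let $\alpha(s)$ be the mean index after a curvature perturbation by $s\chi\,\mathrm{Id}$. If $\alpha(s)$ is constant near $s=0$, then $c$ is hyperbolic.
\end{lem}

\begin{proof}
The perturbation adds $s\int\chi|Y|^2$ to the Hermitian form. Let $\Lambda_s(z)$ be its index, and $\bar\Lambda_s(z)$ its index plus nullity. A nonzero Jacobi field cannot vanish on an interval. So for $s>0$ we have $\Lambda_{-s}\ge\bar\Lambda_0\ge\Lambda_0\ge\bar\Lambda_s\ge\Lambda_s$. If the Poincar\'e map has an eigenvalue $z$ on the unit circle, then $\Lambda_{-s}(z)>\bar\Lambda_s(z)$. By semicontinuity this inequality persists near $z$, and hence $\alpha(-s)>\alpha(s)$.
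\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Call a pair $(x,y)$ \emph{exceptional} for $g$ if only finitely many chords from $x$ to $y$ are aperiodic. Let $\mathcal B_N$ be the set of $g\in\mathcal G_0$ that have an exceptional pair all of whose chords of length greater than $N$ run along closed geodesics of length at most $N$. By Lemma \ref{lem:generic}(iv), every $g\in\mathcal G_0$ with an exceptional pair belongs to some $\mathcal B_N$, $N\in\mathbb N$. The theorem reduces to the following claim.

\begin{claim}\label{cl:main}
Each $\mathcal B_N$ is nowhere dense in $\mathbb G$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Claim \ref{cl:main}]
Let $\mathcal G$ be a dense $G_\delta$ subset of $\mathcal G_0\setminus\bigcup\mathcal B_N$. Let $g\in\mathcal G$ and $x,y\in M$. There are infinitely many aperiodic chords from $x$ to $y$. By Lemma \ref{lem:generic}(i), they include an infinite pairwise independent family. By (ii) we may discard the degenerate members. Next we discard a maximal collection of disjoint $\kappa$-element subfamilies having a common interior point; it is finite by (iii). No $\kappa$ of the remaining chords have a common interior point. In particular, only finitely many contain $x$ or $y$ in their interiors. Discarding these proves (1).

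For (2), take $2m+1$ of the chords just found, say $\gamma_i$ with lengths $\ell_i$. Suppose $g_k\to g$ in the $C^1$ topology and $(x_k,y_k)\to(x,y)$. The geodesic flows converge uniformly on compact sets, and $\exp_x$ has local degree $\pm1$ at $\ell_i\gamma_i'(0)$. So for large $k$ there are $g_k$-chords $\gamma_{i,k}$ from $x_k$ to $y_k$ that converge to $\gamma_i$ in $C^1$.

Suppose that, for infinitely many $k$, three of them pass through a point $z_k\notin\{x_k,y_k\}$. Pass to a subsequence along which the three indices are fixed and the times converge. By (1), each limiting time is an endpoint. So, reversing the chords if necessary, we have $\gamma_{a,k}(t_k)=\gamma_{b,k}(t_k')$ with $a\ne b$ and $0<t_k,t_k'\to0$. In a chart the Christoffel symbols are uniformly bounded, so
\[
t_k\gamma_{a,k}'(0)-t_k'\gamma_{b,k}'(0)=O\big((t_k+t_k')^2\big).
\]
This is impossible, since $\gamma_a'(0)$ and $\gamma_b'(0)$ are linearly independent. Hence, for large $k$, any $m$ points of $M\setminus\{x_k,y_k\}$ meet at most $2m$ of the $\gamma_{i,k}$. By compactness of $M\times M$, the metric $g$ has a $C^1$-open neighborhood in which no pair can be blocked by $m$ points. The union of these neighborhoods over $g\in\mathcal G$ proves (2).
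\end{proof}

The rest of the paper proves Claim \ref{cl:main}. For an exceptional pair of $g\in\mathcal G_0$, all but finitely many chords belong to finitely many sequences $c^k*\gamma$, $k\ge0$. Here $c$ is an oriented closed geodesic starting at $x$, and $\gamma$ is a chord along $c$. In particular, the number of chords with length in an interval of given size is bounded, and the Morse theory of Section 2 applies.

Suppose first that $\pi_1(M)$ is infinite and that such a pair exists. Every homotopy class of paths contains a geodesic, so $\pi_1(M)$ is covered by finitely many cosets of cyclic subgroups. By Neumann's lemma \cite{N}, one of these subgroups has finite index. This is impossible for a closed surface, so $n\ge3$. Then only one closed geodesic passes through $x$, and its class must have infinite order. So each homotopy class contains finitely many chords. By Morse theory and Theorem \ref{thm:top}(1), the universal cover has the homology of a point. A finite cover of $M$ with fundamental group $\mathbb Z$ then has the homology of a circle, although its $n$-th homology is nonzero. Thus $\mathcal B_N$ is empty in this case.

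From now on $\pi_1(M)$ is finite, and we assume for a contradiction that $\mathcal B_N$ is dense in a nonempty open set $U$.

\begin{claim}\label{cl:setup}
After shrinking $U$, there are a dense set $D\subset U\cap\mathcal B_N$ and one or two nondegenerate closed geodesics $c_i(g)$ of length at most $N$, depending continuously on $g\in U$, such that the following hold. There is only one $c_i$ if $n\ge3$.
\begin{enumerate}
\item[(a)] $U$ is convex, and its metrics are uniformly equivalent and have uniformly bounded curvature.
\item[(b)] Each $g\in D$ has an exceptional pair $(x_g,y_g)$, lying on every $c_i(g)$, all of whose chords of length greater than $N$ run along the $c_i(g)$.
\item[(c)] The mean frequency $\nu_i$ of $c_i$ is identically zero or everywhere positive on $U$. In the second case $\lambda_i=1/\nu_i$ satisfies $|\log(\lambda_i/\lambda_i^*)|<\varepsilon$, for constants $\lambda_i^*$ and $\varepsilon<1/10$. If two frequencies are positive, then $|\log(\lambda_1^*/\lambda_2^*)|>20\varepsilon$.
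\end{enumerate}
\end{claim}

\begin{proof}
Shrink $U$ around a bumpy metric, so that all closed geodesics of length at most $N$ belong to finitely many continuous families. For $g\in\mathcal B_N\cap U$, choose a pair as in the definition of $\mathcal B_N$, and record which closed geodesics of length at most $N$ contain both of its points. There are finitely many possible records, so one of them occurs densely in a smaller open set. It has at most $\kappa-1$ members, and it is nonempty by Theorem \ref{thm:top}(1). This gives (b).

Further shrinking gives (a) and (c), provided that two positive frequencies cannot agree on an open set. Suppose they do. Perturbations supported away from $c_2$ then leave $\nu_1$ unchanged, so $c_1$ is hyperbolic by Lemma \ref{lem:hyp}. Its mean index is therefore locally constant. A small conformal factor supported away from $c_2$, with zero normal derivative along $c_1$, can lengthen $c_1$. This changes $\nu_1$, a contradiction.
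\end{proof}

For $g\in D$ write $P(g)=\Omega_{x_gy_g}$, with sublevel sets $P^a(g)$. Chords of length at most $N$ have uniformly bounded index. By \eqref{eq:index} there is a constant $C$ with the following property for all large $j$, uniformly in $g\in D$: every chord from $x_g$ to $y_g$ whose index is within $n+2$ of $j$ has its length in one of the \emph{windows}
\[
(j\lambda_i(g)-C,\ j\lambda_i(g)+C),\qquad\nu_i>0 .
\]
Consequently
\begin{equation}\label{eq:gap}
H_k(P^b(g),P^a(g))=0\quad\text{if $|k-j|\le2$ and $[a,b)$ meets no window.}
\end{equation}
Define $W_i^j(g)=H_j(P^b(g),P^a(g))$, where $[a,b)$ contains the $i$-th window and misses the other one, if there is one. By \eqref{eq:gap}, inclusions identify the groups obtained from different choices of $a$ and $b$.

\begin{claim}\label{cl:odd}
For each $g\in D$ there is an $i$ with $\nu_i>0$ such that $\dim W_i^j(g)$ is odd for infinitely many $j$.
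\end{claim}

\begin{proof}
The space $P=P(g)$ is homotopy equivalent to the loop space of the closed universal cover of $M$. By Theorem \ref{thm:top}(1), there is at least one window. If there is only one, then $W_i^j(g)=H_j(P)$. The window contains a bounded number of chords, and each has nullity at most one by Lemma \ref{lem:generic}(v). So $\dim H_j(P)$ is bounded, and \eqref{eq:betti} applies.

If there are two windows, then the universal cover is $S^2$, and $\dim H_j(P)=1$ for all $j$. Say $\lambda_1<\lambda_2$. Let $r_j\in\{0,1\}$ be the rank of $H_j(P^a)\to H_j(P)$ for $a$ between the windows. If $r_{j-1}=1$, the generator of $H_{j-1}(P)$ is represented below the level $(j-1)\lambda_1+C$. Concatenate this cycle with a fixed cycle of smooth loops generating $H_1(\Omega S^2)$, traversed in time $1/j$. By Theorem \ref{thm:top}(3) and the estimate in Lemma \ref{lem:shift}, the result represents the generator of $H_j(P)$ below the level $j\lambda_1+O(1)$. So $r_j=1$ if $j$ is large, and hence $r_j$ is eventually constant. The exact sequence of $(P,P^a)$, with $a=j(\lambda_1+\lambda_2)/2$, gives
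\[
\dim W_2^j=(1-r_j)+(\dim W_1^{j-1}-r_{j-1}).
\]
Thus $\dim W_2^j+\dim W_1^{j-1}$ is odd for all large $j$.
\end{proof}

Apply Claim \ref{cl:odd} to one metric in $D$. Let $\mathcal J$ be the resulting infinite set of degrees, and write $c$, $\lambda$, $\lambda^*$, $W^j$ for the objects with the resulting index $i$. We next transfer $W^j$ to the fixed space $\Omega$ and to all metrics in $U$. Let $\delta=\delta_0+1$, with $\delta_0$ from Lemma \ref{lem:shift}, and let $R=C+20\delta$. For $g\in U$ put
\[
G_t(g)=H_j\big(\Omega^{j\lambda(g)+R+t}(g),\ \Omega^{j\lambda(g)-R+t}(g)\big),\qquad
I_t(g)=\operatorname{im}\big(G_{t-2\delta}(g)\to G_t(g)\big).
\]

\begin{claim}\label{cl:stable}
Let $j\in\mathcal J$ be large and $0\le t\le8\delta$.
\begin{enumerate}
\item[(a)] The spaces $I_t(g)$, $g\in U$, and $W^j(h)$, $h\in D$, all have the same odd dimension.
\item[(b)] Let $g_s$, $0\le s\le1$, be a pointwise nondecreasing path in $U$ along which $\lambda$ is constant. Then inclusion induces an isomorphism $I_0(g_1)\to I_t(g_0)$.
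\end{enumerate}
\end{claim}

\begin{proof}
Fix $j$. Each point of $U$ has a neighborhood $\mathcal N$ such that, for $g,g'\in\mathcal N$ and $|u|\le2R$,
\[
\|\gamma\|_g<j\lambda(g)+u\ \Longrightarrow\ \|\gamma\|_{g'}<j\lambda(g')+u+1 .
\]
Choose any $h\in D\cap\mathcal N$, and take $p,q$ from Lemma \ref{lem:shift} for $(x_h,y_h)$ and $T=j\lambda(h)$. The groups defined like $G_u(h)$, but with $P(h)$ in place of $\Omega$, are all identified with $W^j(h)$ for $|u|\le20\delta$. So for $g\in\mathcal N$ and $|u|\le10\delta$ we obtain maps
\[
q_u:W^j(h)\to G_u(g),\qquad p_u:G_u(g)\to W^j(h).
\]
Here $p_uq_u$ is the identity, and $q_tp_{t-2\delta}$ is induced by inclusion. Hence $q_t$ is an isomorphism from $W^j(h)$ onto $I_t(g)$. Since $U$ is connected, (a) follows. The map $q$ depends neither on $t$ nor on $g\in\mathcal N$, so these isomorphisms commute with inclusions. Cutting the path into pieces that each lie in one such $\mathcal N$ proves (b).
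\end{proof}

\begin{claim}\label{cl:hyp}
The closed geodesic $c(g)$ is hyperbolic for every $g\in U$.
\end{claim}

\begin{proof}
We first show that, for $g,g'\in U$ and $0\le\eta<\varepsilon$,
\begin{equation}\label{eq:lip}
e^{-2\eta}g\le g'\le e^{2\eta}g\ \Longrightarrow\ |\log\lambda(g')-\log\lambda(g)|\le\eta .
\end{equation}
By continuity we may assume $g,g'\in D$. If \eqref{eq:lip} fails, then by symmetry we may assume $\lambda(g')>e^\eta\lambda(g)$. Choose $\zeta\in(e^\eta,e^\varepsilon)$ and $b_0>\lambda(g)$ with $\zeta b_0<\lambda(g')$. Put $a=j\lambda^*e^{-5\varepsilon}$ and $b=jb_0$. For large $j\in\mathcal J$, the maps of Lemma \ref{lem:shift}, with $T=j\lambda^*$, give maps of pairs
\[
(P^b(g),P^a(g))\to(P^{\zeta b}(g'),P^{\zeta a}(g'))\to(P^{\zeta^2b}(g),P^{\zeta^2a}(g))
\]
whose composition is homotopic to the inclusion. On $H_j$ the composition is thus the identity of $W^j(g)\ne0$. But the middle pair has $H_j=0$ by \eqref{eq:gap}. This proves \eqref{eq:lip}.

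Now let $\alpha(s)$ be as in Lemma \ref{lem:hyp}, for $s$ so small that the perturbed metric lies in $U$. Make a further curvature perturbation by $s'\chi\,\mathrm{Id}$, cut off at radius $r$. For fixed $r$ and small $s'$ the metric stays in $U$, and the length of $c$ is unchanged. So \eqref{eq:lip} gives
\[
|\log\alpha(s+s')-\log\alpha(s)|\le|s'|\,O(r^2).
\]
The function $\alpha$ does not depend on $r$. Hence its derivative vanishes near $0$, and Lemma \ref{lem:hyp} applies.
\end{proof}

Fix $g_*\in U$, and from now on let $c=c(g_*)$. Let $c^+,c^-\subset SM$ be the two periodic orbits over $c$. Let $\mathcal U$ be the set of metrics in $U$, close to $g_*$, that agree with $g_*$ on some neighborhood of $c$. We give $\mathcal U$ the relative topology. For $g\in\mathcal U$ we have $c(g)=c$ and $\lambda(g)=\lambda(g_*)$.

\begin{defn}
An \emph{end} is a point of $c$ or one of the orbits $c^\pm$. A geodesic goes \emph{from} the end $X$ if it starts at the point $X$, or is backward asymptotic to the orbit $X$. Going \emph{to} an end is defined symmetrically. A geodesic from $X$ to $Y$ is \emph{transverse} if no nonzero normal Jacobi field along it tends to zero at both ends. It is a \emph{link} if its length, possibly infinite, exceeds $N$ and it does not run along a closed geodesic of length at most $N$.
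\end{defn}

Each end determines a Lagrangian space of Jacobi fields. Transversality says that the corresponding $n$-dimensional submanifolds of $SM$ meet transversally along the orbit. These submanifolds are the flow-out of a fiber for a point, and the unstable or stable manifold for $c^\pm$.

The times at which some nonzero member of a Lagrangian space of Jacobi fields vanishes are isolated, just as conjugate points are. The stable and unstable spaces along $c$ are invariant under the period shift. So there is a nonempty finite set $\Sigma\subset c$ such that, for $z\in c\setminus\Sigma$, the geodesics along $c$ from $z$ to $c^\pm$ and from $c^\pm$ to $z$ are transverse. The same $\Sigma$ serves for all $g\in\mathcal U$.

\begin{claim}\label{cl:links}
Let $g\in\mathcal U$.
\begin{enumerate}
\item[(a)] If $g$ has a transverse link from $X$ to $Y$, so does every nearby metric in $\mathcal U$.
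\item[(b)] Any link can be made transverse by an arbitrarily small perturbation in $\mathcal U$.
\item[(c)] Let $o\in\{c^+,c^-\}$. Suppose there are transverse geodesics from $X$ to $o$ and from $o$ to $Y$, at least one of which is a link. Then there is a transverse link from $X$ to $Y$.
\end{enumerate}
\end{claim}

\begin{proof}
Compact parts of stable and unstable manifolds depend continuously on the flow in the $C^1$ topology. Also, lying on a closed geodesic of length at most $N$ is a closed condition. This gives (a).

For (b), choose a small ball, at positive distance from $c$, that meets the trace of the link in a single arc. The link visits the ball only within a compact time interval. Make a curvature perturbation by $s\chi\,\mathrm{Id}$ in the ball, with $\chi\ge0$ nonzero. Outside that interval the two Lagrangian spaces given by the ends are unchanged. Suppose transversality fails for a sequence of nonzero $s\to0$. Normalized Jacobi fields $J_s$ witnessing this subconverge to such a field $J_0\ne0$ for $s=0$. In Green's identity the boundary terms vanish, because the boundary conditions are Lagrangian. So $s\int\chi\langle J_s,J_0\rangle\,dt=0$. Dividing by $s$ and passing to the limit gives $\int\chi|J_0|^2dt=0$, which is impossible.

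For (c), take a Poincar\'e section at $o$. The two geodesics provide $(n-1)$-discs $\Delta_1$ and $\Delta_2$ in the section, consisting of orbits from $X$ and of orbits to $Y$. They are transverse to the local stable and the local unstable manifold, respectively. By the inclination lemma \cite[Chapter 2]{PM}, the $k$-th forward image of $\Delta_1$ contains a disc converging in $C^1$ to the local unstable manifold. Likewise, the $k$-th backward image of $\Delta_2$ contains a disc converging to the local stable manifold. For large $k$ these discs meet transversally, at points that converge to the fixed point.

We obtain transverse geodesics from $X$ to $Y$ that approximate any given compact parts of the two original ones. They therefore contain points at a distance from $c$ that is bounded below. They also follow $c$ more and more closely, for longer and longer times. No closed geodesic of length at most $N$ does both, so they are links for large $k$.
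\end{proof}

By (a) and (b), we may replace $\mathcal U$ by a nonempty open subset such that, for each of the finitely many pairs $X,Y\in\Sigma\cup\{c^+,c^-\}$, one of the following holds:
\begin{itemize}
\item every metric in $\mathcal U$ has a transverse link from $X$ to $Y$;
\item no metric in $\mathcal U$ has any link from $X$ to $Y$.
\end{itemize}
In the first case we write $X\lk Y$. So a single link for a single metric in $\mathcal U$ implies $X\lk Y$. By (c), $X\lk o\lk Y$ implies $X\lk Y$ when $o$ is one of the orbits $c^\pm$.

\begin{claim}\label{cl:connect}
Let $x,y\in\Sigma$. Then $x\lk y$. Moreover, each of the relations $x\lk o$, $o\lk y$ and $o\lk o'$ holds for some choice of the orbits in it.
\end{claim}

This claim gives the desired contradiction. Let $g\in\mathcal U$ and $x,y\in c$. If both points are in $\Sigma$, they are joined by a transverse link. If just one is, apply Claim \ref{cl:links}(c) to $x\lk o$ or $o\lk y$ and a geodesic along $c$. If neither is, apply it twice, starting from $o\lk o'$. In every case $x$ and $y$ are joined by a nondegenerate chord that has length greater than $N$ and does not run along a closed geodesic of length at most $N$. By the implicit function theorem and the compactness of $c\times c$, this remains true for all $g'\in\mathbb G$ near $g$ and all pairs near $c\times c$. For $g'\in D$ near $g$, it contradicts Claim \ref{cl:setup}(b).

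It remains to prove Claim \ref{cl:connect}. Fix $g\in\mathcal U$ and $x,y\in\Sigma$. Choose a $1$-form $\omega$ that is closed near $c$ and has $\int_c\omega\ne0$. For example, in Fermi coordinates along a short arc, take $\chi(t)\beta(z)\,dt$, where $\chi$ and $\beta$ are bump functions and $\beta=1$ near $0$. Put $w(\gamma)=\int_\gamma\omega$.

Let $M_\rho$ be the closed $\rho$-neighborhood of $c$ for $g$. Choose $\rho>0$ so small that $d\omega=0$ on $M_\rho$ and that, for all metrics in $\mathcal U$ near $g$,
\begin{equation}\label{eq:isolated}
\text{every complete geodesic contained in $M_{2\rho}$ runs along $c$.}
\end{equation}
This is possible for the following reason. By compactness, the velocities of such geodesics approach $c^+\cup c^-$ uniformly as $\rho\to0$ and the metric tends to $g$. A hyperbolic periodic orbit has a neighborhood that contains no other complete orbit, uniformly for nearby flows.

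Let $f:M\to[0,1]$ be smooth with zero set $M_\rho$. Scale $f$ so that all the metrics
\[
g_s=(1+sf)g,\qquad0\le s\le1,
\]
lie in $\mathcal U$ and satisfy \eqref{eq:isolated}. For $j\in\mathcal J$ put $T=j\lambda(g)$, $\|\gamma\|_s=\|\gamma\|_{g_s}$ and $E_s(\gamma)=\|\gamma\|_s^2/T$.

A path that follows $c$ in one direction for time $T$ has $|w|$ of order $T$. The next claim finds almost geodesic paths for which $|w|$ is much smaller.

\begin{claim}\label{cl:balanced}
For every large $j\in\mathcal J$ there are $s\in[0,1]$ and $|\mu|\le T^{-1/2}$ such that $E_s+\mu w$ has a critical point in
\[
K=\{\gamma\in\Omega_{xy}:\ \|\gamma\|_1\le T+2R,\ \ \|\gamma\|_0\ge T-2R,\ \ |w(\gamma)|\le2T^{3/4}\}.
\]
\end{claim}

\begin{proof}
Suppose there is none. Each $E_s+\mu w$ satisfies the Palais--Smale condition on the complete Hilbert manifold $\Omega_{xy}$ (see \cite{AS}). Its differential depends continuously on $(s,\mu)$, uniformly on the closed set $K$. So all these gradients have norm at least some $\eta>0$ on $K$.

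At a point of $K$, the gradients form a compact convex set as $(s,\mu)$ varies. Let $\xi$ be the unit vector opposite to the shortest element of this set. Then $d(E_s+\mu w)(\xi)\le-\eta$ for all $(s,\mu)$. A partition of unity now gives a bounded, locally Lipschitz vector field $\xi$ on $\Omega_{xy}$ such that, for $s=0,1$,
\begin{equation}\label{eq:field}
dE_s(\xi)+T^{-1/2}|dw(\xi)|\le
\begin{cases}0&\text{everywhere},\\-\eta/2&\text{on }K.\end{cases}
\end{equation}
Let $\Phi_\theta$, $\theta\ge0$, be its flow. For $0\le t\le6\delta$ define open sets $B_t\subset C_t\subset A_t$, both in $\Omega_{xy}$ and in $\Omega$, by
\begin{align*}
A_t&=\{\|\gamma\|_1<T+R+t\},\\
B_t&=A_t\cap\{\|\gamma\|_0<T-R+t\},\\
C_t&=B_t\cup\big(A_t\cap\{|w|>T^{3/4}-tT^{2/3}\}\big).
\end{align*}
We take $T$ so large that $T^{3/4}>6\delta T^{2/3}$, and that $T^{2/3}$ exceeds both $8RT^{1/2}$ and the change of $w$ in Lemma \ref{lem:shift}.

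In $\Omega_{xy}$, the flow preserves $A_t$ and $B_t$. On $A_t\setminus B_t$ the values of $E_0$ lie between $(T-2R)^2/T$ and $(T+2R)^2/T$, an interval of length $8R$. By \eqref{eq:field}, $w$ changes by at most $8RT^{1/2}$ along an orbit segment in $A_t\setminus B_t$. Hence $\Phi_\theta(C_t)\subset C_{t+\delta}$ for all $\theta$, when $t\le5\delta$. If $\gamma\in A_t$ and $\Phi_\theta(\gamma)\notin C_t$, then the whole orbit segment up to time $\theta$ lies in $K$, and so $\theta\le16R/\eta$. Thus $\Phi_\theta(A_t)\subset C_t$ for large $\theta$. It follows that the inclusion $(A_t,C_t)\to(A_{t+\delta},C_{t+\delta})$ is zero in homology.

The maps $p$ and $q$ of Lemma \ref{lem:shift} raise the parameter $t$ of these sets by at most $\delta$, and so does the homotopy from $qp$ to the identity. Therefore, \emph{in the loop space $\Omega$},
\begin{equation}\label{eq:zero}
H_*(A_t,C_t)\to H_*(A_{t+3\delta},C_{t+3\delta})\quad\text{is zero for }t=0,\,3\delta .
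\end{equation}

We work in $\Omega$ for the rest of the proof. Reversal of loops is an involution $\tau$ that preserves all our sets and changes the sign of $w$. We define a map
\[
\sigma:H_j(A_0,B_0)\to F:=H_j(C_{6\delta},B_{6\delta})
\]
using the exact sequences of the triples $(A_t,C_t,B_t)$. By \eqref{eq:zero} with $t=0$, the image of a class in $H_j(A_{3\delta},B_{3\delta})$ lifts to $H_j(C_{3\delta},B_{3\delta})$. Two lifts differ by the boundary of an element of $H_{j+1}(A_{3\delta},C_{3\delta})$. By \eqref{eq:zero} with $t=3\delta$, they have the same image in $F$, and we take this image as the value of $\sigma$. Since it does not depend on the lift, $\sigma$ is linear and commutes with $\tau$.

The set $C_{6\delta}$ is the union of the two open sets $B_{6\delta}\cup(C_{6\delta}\cap\{\pm w>0\})$. They intersect in $B_{6\delta}$ and are interchanged by $\tau$. By the Mayer--Vietoris sequence, $F=F^+\oplus F^-$, with $\tau$ interchanging the summands. Hence $\ker(1+\tau)=\operatorname{im}(1+\tau)$ on $F$.

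Consider the $\tau$-equivariant maps
\[
I_0(g_1)\to H_j(A_0,B_0)\xrightarrow{\ \sigma\ }F\to G_{6\delta}(g_0)\to I_{8\delta}(g_0),
\]
where the unlabelled arrows are induced by inclusions. By the construction of $\sigma$, the composition is also induced by inclusion. So it is an isomorphism, by Claim \ref{cl:stable}(b). Thus $I_0(g_1)$ is an equivariant direct summand of $F$, and $\ker(1+\tau)=\operatorname{im}(1+\tau)$ holds on it as well. Its dimension is therefore even. This contradicts Claim \ref{cl:stable}(a).
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:connect}]
Take critical points from Claim \ref{cl:balanced}, with parameters $s_k\to s$, $\mu_k\to0$ and $T_k\to\infty$. Reparametrize them linearly as $\gamma_k:[0,T_k]\to M$. The Euler--Lagrange equation says that the $g_{s_k}$-acceleration of $\gamma_k$ is dual to $-\frac12\mu_k\,d\omega(\gamma_k',\cdot)$. So the $g_{s_k}$-speed of $\gamma_k$ is constant, and it tends to $1$. Every sequence of time translates of the $\gamma_k$ subconverges in $C^1_{\mathrm{loc}}$ to a unit speed $g_s$-geodesic. Inside $M_\rho$ each $\gamma_k$ is itself a geodesic. The definition of $K$ gives
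\begin{equation}\label{eq:bounds}
\int_0^{T_k}f(\gamma_k)\,|\gamma_k'|_g^2\,dt=E_1-E_0\le8R,\qquad w(\gamma_k)=o(T_k).
\end{equation}

Let $Z_k=\{t:\gamma_k(t)\notin M_{2\rho}\}$. The function $f$ is bounded below outside $M_{3\rho/2}$. So by \eqref{eq:bounds}, $Z_k$ is covered by a bounded number of unit intervals. After passing to a subsequence, we find $m\ge0$ and times
\[
0=t_k^0<t_k^1<\dots<t_k^{m+1}=T_k
\]
such that $t_k^{i+1}-t_k^i\to\infty$, the times $t_k^1,\dots,t_k^m$ belong to $Z_k$, and $Z_k$ lies within a bounded distance of $\{t_k^0,\dots,t_k^{m+1}\}$. We may also assume that $\gamma_k(t_k^i+\cdot)$ converges to a $g_s$-geodesic $e_i$ for each $i$. Here $e_0$ is a ray starting at $x$, $e_{m+1}$ is a ray ending at $y$, and the other $e_i$ are complete.

If the distance from a time $t_k$ to all the $t_k^i$ tends to infinity, then every limit of $\gamma_k(t_k+\cdot)$ lies in $M_{2\rho}$, and so runs along $c$ by \eqref{eq:isolated}. Hence for every $\epsilon>0$ there is $b$ such that, for large $k$, the velocity $\gamma_k'$ is $\epsilon$-close to $c^+\cup c^-$ on $[t_k^i+b,t_k^{i+1}-b]$. The two orbits are disjoint and this interval is connected. So, after passing to a further subsequence, the velocity is close to a single orbit $o_i$ there. It follows that $e_i$ is forward asymptotic to $o_i$, and $e_{i+1}$ is backward asymptotic to $o_i$.

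If $m=0$, then $|w(\gamma_k)|/T_k$ tends to $|\int_c\omega|/\operatorname{length}(c)>0$, contrary to \eqref{eq:bounds}. So $m\ge1$. For $1\le i\le m$ the point $e_i(0)$ is not on $c$, so $e_i$ is a link. Therefore
\begin{equation}\label{eq:chain}
o_0\lk o_1\lk\cdots\lk o_m .
\end{equation}

We next show that $x\lk o_1$. If $e_0$ does not run along $c$, it is a link, and $x\lk o_0\lk o_1$. Suppose that $e_0$ runs along $c$. Choose $u$ so negative that $e_1((-\infty,u+1])$ lies in the interior of $M_\rho$. We can also arrange that $e_1(u)\notin c$ and that $e_1$ visits this point only once. Let $O$ be a ball around $e_1(u)$ whose closure misses $c$ and $e_1(\mathbb R\setminus(u-1,u+1))$. It exists because $e_1$ is asymptotic to $c$ at both ends.

All accumulation points of the arcs $\gamma_k|[0,t_k^1+u-1]$ lie in $c\cup e_1((-\infty,u-1])$. So for large $k$ these arcs lie in the interior of $M_\rho$ and miss $\overline O$. In particular they are $g_s$-geodesics starting at $x$, and their final directions $v_k\in SM$ converge to $e_1'(u-1)$. Apply Lemma \ref{lem:control} to $e_1|[u-1,u+1]$. By the implicit function theorem there are $\psi_k\to0$, supported in $O$, with
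\[
\varphi^2_{e^{2\psi_k}g_s}(v_k)=e_1'(u+1).
\]
For large $k$ the metric $e^{2\psi_k}g_s$ lies in $\mathcal U$. It has a geodesic from $x$ that first follows $\gamma_k$ and eventually coincides with $e_1|[u+1,\infty)$. This is a link, so $x\lk o_1$. The same argument at the other end gives $o_{m-1}\lk y$.

Only $x\lk y$ is left. If $m\ge2$, it follows from $x\lk o_1$, \eqref{eq:chain} and $o_{m-1}\lk y$. Let $m=1$. If $e_0$ is a link, then $x\lk o_0\lk y$. If $e_2$ is a link, then $x\lk o_1\lk y$.

Otherwise both $e_0$ and $e_2$ run along $c$, and we make the two perturbations just described at once. They are supported in disjoint balls around $e_1(u)$ and $e_1(u')$, where $u'>u+2$. For large $k$, the geodesic from $x$ to $e_1(u+1)$ constructed above misses the second ball, since it accumulates only on $c\cup e_1((-\infty,u+1])$. Likewise, the geodesic from $e_1(u'-1)$ to $y$ misses the first ball. Together with $e_1|[u+1,u'-1]$ they form a chord from $x$ to $y$, for a metric in $\mathcal U$. As $k\to\infty$, these chords follow $c$ more and more closely for longer and longer times, and they contain points converging to $e_1(u)\notin c$. So they are links for large $k$, and $x\lk y$.
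\end{proof}

This establishes Claim \ref{cl:main}, and with it Theorem \ref{thm:main}. \qed

\end{document}
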